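\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\sn}{\mathbb S^{n-1}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[A short proof of strong unique continuation]{A short proof of strong unique continuation for the heat operator with an inverse square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee, Garofalo and Manna showed that a solution of
\[
|\Delta u-u_t|\le \frac{M}{|x|^2}|u|
\]
which vanishes to infinite order along the axis $x=0$ is identically zero, whatever the size of $M$. We give a short, self-contained proof. It consists of a Carleman estimate with a pure power weight, obtained from two integral identities, and a change of variables which removes the need to localise in time.
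\end{abstract}

\maketitle

\section{Introduction}

A differential inequality has the strong unique continuation property (sucp) when none of its nontrivial solutions has a zero of infinite order. This note concerns the sucp for
\begin{equation}\label{par}
|\Delta u-u_t|\le \frac{M}{|x|^2}\,|u|,
\end{equation}
with no smallness condition on $M>0$. Potentials of size $|x|^{-2+\delta}$, $\delta>0$, are covered by the work of Vessella \cite{V}, see also \cite{EV}. The scale invariant case \eqref{par} was settled by Banerjee, Garofalo and Manna \cite{BGM}. Their theorem was later extended to Lipschitz principal parts by Banerjee, Ganguly and Ghosh \cite{BGG}, who strengthen the Carleman estimate of \cite{BGM} and combine it with a second one. These are the only two proofs known to us, and our purpose is to give a simpler one.

For the Laplacian the corresponding result is due to Pan \cite{Pa}, and for variable coefficients to Regbaoui \cite{R}. The exponent $2$ cannot be increased, see \cite{GL}. The case of the Laplacian can be handled with the weight $|x|^{-\alpha}$ alone, provided that $\alpha$ stays away from a discrete set determined by the spectrum of the sphere. Estimates of this kind are classical, see \cite{ABG}. Our starting point is that the $L^2$ estimate with this weight survives the addition of the time derivative, with no loss in the power of $\alpha$.

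\begin{thrm}\label{T:carl}
Let $n\ge1$ and $\alpha=k+\frac{n+1}2$, where $k\ge0$ is an integer. For every $u\in C_0^\infty((\Rn\setminus\{0\})\times\R)$,
\begin{equation}\label{carl}
\alpha^2\int_{\R^{n+1}}|x|^{-2\alpha-4}u^2\,dxdt\le 4\int_{\R^{n+1}}|x|^{-2\alpha}(\Delta u-u_t)^2\,dxdt.
\end{equation}
\end{thrm}

From \eqref{carl} we deduce the main result of \cite{BGM}, under the same hypotheses. As in that paper, $u$ is said to vanish parabolically to infinite order if
\begin{equation}\label{vp}
\int_{B_r\times(0,T)}u^2=O(r^m)\quad\text{as } r\to0,\ \text{ for every } m>0.
\end{equation}

\begin{thrm}[{\cite[Theorem 1.2]{BGM}}]\label{T:main}
Let $M,R,T>0$. If $u\in H^{2,1}_{loc}(B_R\times(0,T))$ satisfies \eqref{par} and \eqref{vp}, then $u\equiv0$ in $B_R\times(0,T)$.
\end{thrm}

Let us explain where the simplification comes from. Following \cite{V}, the proof in \cite{BGM} multiplies $u$ by an exponentially flat cutoff in time. The resulting error is controlled on a region depending on $\alpha$, with the help of a term of order $\alpha^3$ in the Carleman estimate. That term requires the convexified weight $|x|^{-\alpha}e^{\alpha|x|^\ve}$, and the estimate for this weight is assembled from two separate long computations. The argument also invokes the unique continuation theorem of \cite{V}.

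We use none of these steps. On an infinite cylinder $B_\rho\times\R$ there is nothing to localise in time, and \eqref{carl} gives the sucp just as for the Laplacian. The general case reduces to this one, because the substitution
\[
x=\frac{y}{\cosh\tau},\qquad t=\tanh\tau
\]
turns a space-time ellipsoid into an infinite cylinder and, after multiplication by an explicit factor, preserves the form of \eqref{par}. Such ellipsoids cover $B_R\times(0,T)$, so no further propagation of zeros is needed. Apart from calculus in Sobolev spaces, we only use the spectrum of the Laplacian on $\sn$.

Several ingredients have precedents. The use of the spectral gap, and the admissible values of $\alpha$, are those of \cite{BGM}, where they are adapted from the elliptic theory. Our splitting \eqref{split} is a variant of the one in the proof of \cite[Lemma 2.2]{BGM}. There a mixed term in the radial and time derivatives is left over and is treated by completing squares, as in \cite{EV,V}, whereas we group the terms so that it never appears. The substitution above is the heat equation version of the lens transform for Schr\"odinger equations, see \cite{N,T}. The related Appell transformation, and the passage from the heat operator to the Hermite operator, are familiar tools in unique continuation, see for instance \cite{EKPV} and \cite{KT}.

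Although Theorem \ref{T:main} does not need it, the same splitting also yields the Carleman estimate of \cite[Theorem 1.1]{BGM}, with $\alpha^2$ instead of $\alpha$ in front of the first integral.

\begin{prop}\label{P:convex}
Let $\alpha$ be as in Theorem \ref{T:carl} and $0<\ve\le\frac12$. For every $u\in C_0^\infty((B_1\setminus\{0\})\times\R)$,
\[
\alpha^2\int |x|^{-2\alpha-4}e^{2\alpha|x|^\ve}u^2+\alpha^3\int |x|^{-2\alpha-4+\ve}e^{2\alpha|x|^\ve}u^2
\le\frac{9}{\ve^2}\int|x|^{-2\alpha}e^{2\alpha|x|^\ve}(\Delta u-u_t)^2 .
\]
\end{prop}

Theorem \ref{T:carl} is proved in Section \ref{S:carl} and Theorem \ref{T:main} in Section \ref{S:main}. Section \ref{S:convex} is a supplement containing the proof of Proposition \ref{P:convex}.

\section{Proof of Theorem \ref{T:carl}}\label{S:carl}

We first fix the notation. Functions are real valued, $\nabla$ and $\Delta$ act in the space variables, and $L=\Delta-\p_t$. We write $B_r=\{x\in\Rn:|x|<r\}$ and $Q_r=B_r\times\R$. For an open set $\Omega\subset\R^{n+1}$, the space $H^{2,1}(\Omega)$ consists of those $f$ for which $f,\nabla f,\nabla^2f,f_t\in L^2(\Omega)$, and $H^{2,1}_{loc}(\Omega)$ is its local version. The norm of $L^2(\Omega)$ is $\|\cdot\|_\Omega$, and we drop the subscript when $\Omega=\R^{n+1}$.

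Let $\{Y_j\}$ be an orthonormal basis of $L^2(\sn)$ made of spherical harmonics. If $Y_j$ has degree $\ell_j\ge0$, then $\Delta_{\sn}Y_j=-\ell_j(\ell_j+n-2)Y_j$. For $n=1$ the basis consists of an even and an odd function on $\{\pm1\}$, of degrees $0$ and $1$, and $\Delta_{\mathbb S^0}=0$.

\begin{proof}[Proof of Theorem \ref{T:carl}]
In the coordinates $x=e^s\omega$, with $s\in\R$ and $\omega\in\sn$, we have $dx=e^{ns}dsd\omega$ and
\[
|x|^2L=\p_s^2+(n-2)\p_s+\Delta_{\sn}-e^{2s}\p_t .
\]
Put $\beta=\alpha+2-\frac n2$ and expand $u=e^{\beta s}\sum_jv_j(s,t)Y_j(\omega)$, so that $v_j\in C_0^\infty(\R^2)$. Then $|x|^2Lu=e^{\beta s}\sum_j(P_jv_j)Y_j$, where
\[
P_j=(\p_s+\alpha+1)^2-\lambda_j^2-e^{2s}\p_t,\qquad \lambda_j=\ell_j+\tfrac{n-2}2 .
\]
Since $2\beta-2\alpha-4+n=0$, Parseval's identity reduces \eqref{carl} to the inequality
\begin{equation}\label{mode}
\frac{\alpha^2}4\int v^2\le\int(Pv)^2,\qquad v\in C_0^\infty(\R^2).
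\end{equation}
Here we have fixed $j$ and omitted it, and the integrals are over $\R^2$ with respect to $dsdt$.

Let $\mu=(\alpha+1)^2-\lambda^2$. As $\alpha+1-\lambda\in\mathbb Z+\frac12$ and $\alpha+1+\lambda\ge\alpha$, we have
\begin{equation}\label{gap}
|\mu|\ge\frac\alpha2 .
\end{equation}
We write $Pv=a+b$, with
\begin{equation}\label{split}
a=v_{ss}+2v_s+\mu v,\qquad b=2\alpha v_s-e^{2s}v_t .
\end{equation}
The term $2v_s$ is placed in $a$ because this makes $a$ orthogonal to $e^{2s}v_t$:
\begin{equation}\label{orth}
\int a\,e^{2s}v_t=\int\big((e^{2s}v_s)_s+\mu e^{2s}v\big)v_t=\frac12\int\p_t\big(e^{2s}(\mu v^2-v_s^2)\big)=0 .
\end{equation}
Using also $\int v_sv_{ss}=\int vv_s=0$, we obtain the two identities
\begin{equation}\label{two}
\int ab=4\alpha\int v_s^2,\qquad\qquad \mu\int v^2=\int av+\int v_s^2 .
\end{equation}
The second one and \eqref{gap} give
\begin{equation}\label{young}
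\frac{\alpha^2}2\int v^2\le\alpha\int|av|+\alpha\int v_s^2\le\frac{\alpha^2}4\int v^2+\int a^2+\alpha\int v_s^2 .
\end{equation}
Hence, by the first one,
\[
\frac{\alpha^2}4\int v^2\le\int a^2+\alpha\int v_s^2\le\int a^2+2\int ab\le\int(a+b)^2,
\]
which is \eqref{mode}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

We first treat the infinite cylinder, where the usual elliptic argument applies.

\begin{lemma}\label{L:cyl}
Let $\rho,N>0$, and let $w\in H^{2,1}(Q_\rho)$ satisfy $|Lw|\le N|x|^{-2}|w|$. If $\|w\|_{Q_r}=O(r^m)$ as $r\to0$ for every $m>0$, then $w\equiv0$.
\end{lemma}

\begin{proof}
Fix $0<r<\rho$ and $\phi\in C_0^\infty(B_\rho)$ with $\phi=1$ in $B_r$. Fix also $\zeta\in C_0^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$, and put $\zeta_\delta(x)=\zeta(x/\delta)$ for $0<\delta<r/2$. The cutoffs produce the errors
\[
F=2\nabla\phi\cdot\nabla w+w\Delta\phi,\qquad G_\delta=2\nabla\zeta_\delta\cdot\nabla w+w\Delta\zeta_\delta,
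\]
which are in $L^2$ and are supported in $\{|x|\ge r\}$ and $\{\delta\le|x|\le2\delta\}$ respectively. Integrating by parts in $x$,
\[
\|\nabla w\|_{Q_\delta}^2\le\int\zeta_\delta|\nabla w|^2=\frac12\int w^2\Delta\zeta_\delta-\int\zeta_\delta w\Delta w
\le C\delta^{-2}\|w\|_{Q_{2\delta}}^2+\|w\|_{Q_{2\delta}}\|\Delta w\|_{Q_\rho}.
\]
Thus $\nabla w$ vanishes to infinite order as well, and $\|G_\delta\|=O(\delta^m)$ for every $m$.

The function $(\phi-\zeta_\delta)w$ belongs to $H^{2,1}(\R^{n+1})$ and is supported in $\{\delta\le|x|\le\rho\}$. By truncation and mollification, it is a limit in $H^{2,1}(\R^{n+1})$ of $C_0^\infty$ functions supported in $\{|x|\ge\delta/2\}$. The weights in \eqref{carl} are bounded on this set, so \eqref{carl} holds for $(\phi-\zeta_\delta)w$. Since $L((\phi-\zeta_\delta)w)=(\phi-\zeta_\delta)Lw+F-G_\delta$, we find
\[
(\alpha-2N)\,\big\||x|^{-\alpha-2}(\phi-\zeta_\delta)w\big\|\le2r^{-\alpha}\|F\|+2\delta^{-\alpha}\|G_\delta\|
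\]
for every $\alpha>2N$ as in Theorem \ref{T:carl}. The norm on the left is at least $r^{-\alpha-2}\|w\|_{Q_r\setminus Q_{2\delta}}$. Letting $\delta\to0$ we therefore get
\[
(\alpha-2N)\|w\|_{Q_r}\le2r^2\|F\| .
\]
Letting $\alpha\to\infty$ gives $w=0$ in $Q_r$, and $r<\rho$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Given $(x_0,t_0)\in B_R\times(0,T)$, choose $h>0$ with $[t_0-h^2,t_0+h^2]\subset(0,T)$, and then $\rho$ with $|x_0|<h\rho<R$. Replace $u$ by $u(hx,t_0+h^2t)$. The new function belongs to $H^{2,1}(B_\rho\times(-1,1))$, satisfies \eqref{par}, and satisfies \eqref{vp} with $(-1,1)$ in place of $(0,T)$. It suffices to show that it vanishes in the ellipsoid
\[
E=\{(x,t):\rho^{-2}|x|^2+t^2<1\},
\]
which is a neighbourhood of the point $(x_0/h,0)$ corresponding to $(x_0,t_0)$.

Abbreviate $c=\cosh\tau$ and $\theta=\tanh\tau$, so that $c'=\theta c$ and $\theta'=c^{-2}=1-\theta^2$. The map $(y,\tau)\mapsto(y/c,\theta)$ is a diffeomorphism of $Q_\rho$ onto $E$. Its Jacobian is $c^{-n-2}$, and it sends $Q_r$ into $B_r\times(-1,1)$. Consequently the transform
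\[
\cT f(y,\tau)=c^{-\frac{n+2}2}\,e^{-\theta|y|^2/4}\,f(y/c,\theta)
\]
satisfies
\begin{equation}\label{bound}
\|\cT f\|_{Q_r}\le e^{\rho^2/4}\|f\|_{B_r\times(-1,1)},\qquad 0<r\le\rho .
\end{equation}
Let $w=\cT u$. The chain rule gives $\p_{y_i}\cT f=c^{-1}\cT(\p_{x_i}f)-\frac\theta2y_i\cT f$, and
\begin{align*}
\Delta w&=c^{-2}\,\cT(\Delta u)-\frac\theta c\,y\cdot\cT(\nabla u)+\Big(\theta^2\frac{|y|^2}4-\frac n2\theta\Big)w,\\
w_\tau&=c^{-2}\,\cT(u_t)-\frac\theta c\,y\cdot\cT(\nabla u)+\Big((\theta^2-1)\frac{|y|^2}4-\frac{n+2}2\theta\Big)w .
\end{align*}
In particular $\nabla w$, $\nabla^2w$ and $w_\tau$ are linear combinations of the transforms of $u,\nabla u,\nabla^2u,u_t$, with coefficients bounded in $Q_\rho$. By \eqref{bound}, we have $w\in H^{2,1}(Q_\rho)$ and $\|w\|_{Q_r}=O(r^m)$ for every $m$. Subtracting the two formulas,
\[
\Delta w-w_\tau=c^{-2}\,\cT(Lu)+\Big(\frac{|y|^2}4+\theta\Big)w .
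\]
At $x=y/c$ the inequality \eqref{par} reads $|\cT(Lu)|\le Mc^2|y|^{-2}|w|$. The powers of $c$ cancel, and we are left with
\[
|\Delta w-w_\tau|\le\frac{M+\rho^2+\rho^4/4}{|y|^2}\,|w|\qquad\text{in }Q_\rho .
\]
By Lemma \ref{L:cyl} we conclude that $w\equiv0$, that is, $u\equiv0$ in $E$.
\end{proof}

\section{Proof of Proposition \ref{P:convex}}\label{S:convex}

We repeat the computation of Section \ref{S:carl}, this time expanding $u=e^{\beta s-\alpha e^{\ve s}}\sum_jv_jY_j$. Each coefficient $v=v_j$ is supported in $\{s<0\}$. With
\[
p(s)=\alpha(1-\ve e^{\ve s}),\qquad q(s)=(p+1)^2-\lambda^2,
\]
the operator acting on $v$ is now $P=(\p_s+p+1)^2-\lambda^2-e^{2s}\p_t$, and we must show that
\begin{equation}\label{goal}
\alpha^2\int v^2+\alpha^3\int e^{\ve s}v^2\le\frac9{\ve^2}\int(Pv)^2 .
\end{equation}
We have $Pv=a+b$, where
\[
a=v_{ss}+2v_s+qv,\qquad b=2pv_s+p'v-e^{2s}v_t .
\]
Since $q$ does not depend on $t$, \eqref{orth} remains true with $q$ in place of $\mu$. Integrating by parts in $s$, and noting that $v(2pv_s+p'v)=(pv^2)_s$, we find in place of \eqref{two}
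\begin{align}
\int ab&=\int(4p-2p')v_s^2+\int\Big(\frac{p'''}2-p''-pq'\Big)v^2,\label{first}\\
\mu\int v^2&=\int av+\int v_s^2+\int(\mu-q)v^2.\label{second}
\end{align}
For $s<0$ we have $\frac\alpha2\le p\le\alpha$ and $p'=-\alpha\ve^2e^{\ve s}$. It follows that $\frac{p'''}2-p''=(\ve-\frac{\ve^2}2)|p'|\ge0$ and $-pq'=2p(p+1)|p'|\ge\frac12\alpha^3\ve^2e^{\ve s}$. Thus \eqref{first} gives
\begin{equation}\label{sub}
\int a^2+4\alpha\int v_s^2+\alpha^3\ve^2\int e^{\ve s}v^2\le\int a^2+2\int ab\le\int(Pv)^2 .
\end{equation}
Next, $0\le\mu-q=(\alpha-p)(\alpha+p+2)\le4\alpha^2\ve e^{\ve s}$, because $\alpha\ge1$. Using \eqref{second} and \eqref{gap} as in \eqref{young}, and then \eqref{sub}, we obtain
\begin{equation}\label{crit}
\frac{\alpha^2}4\int v^2\le\int a^2+\alpha\int v_s^2+4\alpha^3\ve\int e^{\ve s}v^2\le\frac4\ve\int(Pv)^2 .
\end{equation}
Since $16\ve^{-1}+\ve^{-2}\le9\ve^{-2}$, the bounds \eqref{sub} and \eqref{crit} imply \eqref{goal}. \qed

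\end{document}
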